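\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bGc}{\check{\mathbf{\Gamma}}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\lw}{\leq_{\mathsf{W}}}

\begin{document}

\title[Arcwise connected homogeneous planar spaces]{A classification of the arcwise connected homogeneous planar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the classification of homogeneous spaces from dimension zero to the plane, without assuming compactness. Every connected, locally arcwise connected, homogeneous planar space is either a manifold or the complement of a zero-dimensional set in a canonical copy of the sphere. For Baire spaces, arcwise connectedness is enough. Apart from manifolds, exactly three of these spaces are Polish. Under the Axiom of Determinacy, we list all those whose loop space is Baire: beyond a countable initial segment, they correspond to Wadge classes. The Borel case needs no additional axiom. If the assumption on the loop space is dropped, there are continuum many $\sigma$-compact examples.
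\end{abstract}

\maketitle

\tableofcontents

Our base theory is $\mathsf{ZF}+\mathsf{DC}$, and the Axiom of Determinacy ($\AD$) is used only where it is mentioned. Only separable metrizable spaces are considered.

\section{Introduction}

\subsection{History}

Let $\Sp=\RRR^2\cup\{\infty\}$ be the two-dimensional sphere.

\begin{definition}
A space is \emph{homogeneous} if its group of homeomorphisms acts transitively on it. A space is \emph{planar} if it embeds in $\Sp$.
\end{definition}

A homogeneous subspace of the line is either open or zero-dimensional. The zero-dimensional homogeneous spaces were classified by van Engelen \cite{vE} in the Borel case, and by Medini \cite{Med} under $\AD$, building on \cite{CMM1} and \cite{CMM2}. Above the first few levels of complexity, such a space is determined by a Wadge class and by its Baire category. So the line is understood, and the plane is the next case.

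In the plane, the problem goes back to a question of Knaster and Kuratowski from 1920. Mazurkiewicz \cite{Maz} proved that the circle is the only non-degenerate locally connected homogeneous plane continuum. Cohen \cite{Coh} reached the same conclusion for arcwise connected continua, and Bing \cite{Bing} for continua that contain an arc. Hoehn and Oversteegen \cite{HO} completed the compact case: the only other non-degenerate homogeneous plane continua are the pseudo-arc and the circle of pseudo-arcs.

Without compactness, new spaces appear. For example, $\RRR^2\setminus\QQQ^2$ is Polish, homogeneous and locally arcwise connected, but it is not a manifold. Surfaces with a countable dense set removed have been studied in their own right (see \cite{GS}). However, we know of no classification of non-compact homogeneous planar spaces of positive dimension. We will give one in the arcwise connected case, by combining the two lines of research above. Plane topology attaches a canonical zero-dimensional set to the space, and Wadge theory classifies that set.

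\subsection{Our results}

The first result involves no definability assumptions.

\begin{theorem}[Structure]\label{main_structure}
Let $X$ be an arcwise connected homogeneous planar space. If $X$ is Baire then it is locally arcwise connected. If $X$ is locally arcwise connected, then one of the following holds:
\begin{itemize}
\item $X$ is a point, a line or a circle,
\item $X\approx\Sp\setminus Z$, where $Z$ is empty or zero-dimensional, and every homeomorphism of $\Sp\setminus Z$ extends to $\Sp$.
\end{itemize}
\end{theorem}

The set $Z$ that we construct is unique up to a homeomorphism of $\Sp$, and we call it the \emph{remainder} of $X$. For Polish spaces this leads to a short list, which extends the theorems of Mazurkiewicz and Cohen. Here $C\subseteq\RRR$ is the middle-thirds Cantor set.

\begin{theorem}[The Polish case]\label{main_polish}
The arcwise connected homogeneous Polish planar spaces are, up to homeomorphism, the point, the line, the circle, the connected open subsets of $\Sp$, and the following three pairwise non-homeomorphic spaces:
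$$
\RRR^2\setminus\QQQ^2,\qquad E=\RRR^2\setminus\big(\QQQ^2\cup(C\times\{0\})\big),\qquad\RRR^2\setminus\big((\QQQ+C)\times\QQQ\big).
$$
\end{theorem}

Connected, locally connected Polish spaces are arcwise connected, so the same list classifies those as well.

Beyond Polish spaces, the part played by Baire category in dimension zero is taken over by the category of the \emph{loop space} $\Lambda X$. This is the space of continuous maps from the circle to $X$, with the compact-open topology. A good Wadge class is \emph{admissible} if it is the exact complexity of a meager zero-dimensional homogeneous space. These classes are determined explicitly in \cite{Med} (see \S\ref{wadge}). The spaces $X_k$ and $X_{\bG}$ below are defined in \S\ref{patterns}.

\begin{theorem}[Classification]\label{main_classification}
Assume $\AD$. Let $X$ be a connected, locally arcwise connected, homogeneous planar space such that $\Lambda X$ is Baire. If $X$ is not a manifold, then it is homeomorphic to exactly one of the following spaces, all of which have these properties.
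\begin{center}
\smallskip
\begin{tabular}{c|c}
Space & Remainder\\\hline
$E$ & a Cantor set plus a countable dense set\\
$X_k$, for $k\in\omega$ & a finite Boolean combination of $F_\sigma$ sets\\
$X_{\bG}$, for $\bG$ admissible & meager and homogeneous, of exact complexity $\bG$
\end{tabular}
\smallskip
\end{center}
For projective $X$ it suffices to assume Projective Determinacy, and for Borel $X$ no determinacy assumption is needed.
\end{theorem}

The first and third spaces of Theorem \ref{main_polish} are $X_0$ and $X_1$. Our last result shows that ``Polish'' cannot be replaced by ``$\sigma$-compact'' in Theorem \ref{main_polish}. It also shows that in Theorem \ref{main_classification} it is not enough for $X$ itself to be Baire.

\begin{theorem}[Sharpness]\label{main_negative}
Among the connected, locally arcwise connected, homogeneous planar spaces that are not manifolds, there are continuum many homeomorphism types of each of the following kinds:
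\begin{itemize}
\item $\sigma$-compact spaces,
\item Baire spaces that are the union of a $\sigma$-compact set and a Polish set.
\end{itemize}
\end{theorem}

We do not classify all homogeneous planar spaces. We say nothing about those that are not arcwise connected, and when $\Lambda X$ is not Baire we obtain only Theorems \ref{main_structure} and \ref{main_negative}.

Several of our tools have well-known ancestors. Collapsing holes by means of Moore's theorem is the method of Whyburn \cite{Why2}. Theorem \ref{extension} amounts to identifying a Freudenthal compactification (compare \cite{RT}). Theorem \ref{uniqueness} is a back-and-forth argument of the kind used for absorbing sets \cite{BP} and in \cite{KR} and \cite{Steel}. The dichotomies of \S\ref{low} are modeled on the low complexity classes of \cite{vE} and the Hurewicz-type theorems of \cite{vEvM}. The main new work is in \S\ref{local}, which extracts small separating circles from homogeneity alone.

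\subsection{Organization of the paper}

In \S\ref{prelim} we state the results that we borrow. In \S\ref{local} we show that a point of a homogeneous space as above is surrounded by arbitrarily small circles, as soon as the space contains a triod. In \S\ref{canonical} we construct the remainder, prove Theorem \ref{main_structure}, and interpret the assumption on the loop space. In \S\ref{patterns} we construct and characterize the spaces on our list. In \S\ref{classification} we prove the remaining three theorems.

\section{Preliminaries}\label{prelim}

\subsection{Terminology and notation}\label{terminology}

We use the spherical metric on $\Sp$. A \emph{circle} is a simple closed curve, and a \emph{disc} is a component of the complement of a circle in $\Sp$. Thus discs are open. A \emph{triod} is a union of three arcs, its \emph{legs}, that share an endpoint, its \emph{center}, and are otherwise disjoint. A \emph{$\theta$-curve} is a union of three arcs that share both endpoints and are otherwise disjoint. Its complement in $\Sp$ consists of three discs, each bounded by two of the arcs. A space is \emph{locally arcwise connected} if the arc components of its open subsets are open. For standard facts about continua and descriptive set theory we refer to \cite{Nad} and \cite{Kec}.

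\subsection{Plane topology}\label{plane}

We will use the following classical theorems. For (P1) and (P2) see \cite{Moi}, and for (P4) and (P6) see \cite[Chapters VI and III]{Why1}.

\begin{itemize}
\item[(P1)] (Schoenflies) The closure of a disc is a closed $2$-cell. If $D_0,D_1$ are discs whose closures lie in a disc $D$, then some homeomorphism of $\Sp$ that is the identity outside $D$ maps $D_0$ onto $D_1$. A homeomorphism of $\Sp$ can carry any arc onto a segment, and any triod onto three equally spaced radii of the unit disc.
\item[(P2)] (Antoine) Let $K$ be a compact zero-dimensional subset of an open set $U\subseteq\Sp$. Then $K$ is covered by finitely many arbitrarily small discs whose closures are pairwise disjoint subsets of $U$. If $U$ is a disc, then every embedding $K\to U$ extends to a homeomorphism of $\Sp$ that is the identity outside $U$.
\item[(P3)] (Moore \cite{Moo2}) A family of pairwise disjoint subsets of $\Sp$, each containing a triod, is countable.\footnote{\,The usual proof sorts the triods of the plane into countably many classes so that any two in the same class meet. Hence no choice is involved.}
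\item[(P4)] If $B\subseteq\Sp$ is a non-degenerate locally connected continuum without cut points, then every component of $\Sp\setminus B$ is a disc.
\item[(P5)] (Moore \cite{Moo1}) The quotient of $\Sp$ by an upper semicontinuous decomposition into proper non-separating subcontinua is homeomorphic to $\Sp$.
\item[(P6)] (Whyburn) All but countably many cut points of a connected space have potential order $2$. In particular, only countably many cut points are centers of triods.
\end{itemize}

\subsection{Wadge theory}\label{wadge}

In this subsection we assume $\AD$. If the sets involved are projective then Projective Determinacy suffices, and if they are Borel then no assumption is needed. We follow \cite{Med} for Wadge classes, the level $\ell$, the type $t$ and the relativized classes $\bG(W)$. We write $\lw$ for Wadge reducibility and $\bGc$ for the dual of $\bG$.

A Wadge class $\bG$ in $\omega^\omega$ is \emph{good} if it is non-selfdual, $\ell(\bG)\geq 1$, and it contains all finite Boolean combinations of $F_\sigma$ sets (see \cite[\S5.2]{Med}). In that case $\bGc$ is also good. Besides Wadge's Lemma and the well-foundedness of $\lw$, we need the following facts, in which $\bG$ is good and $W$ is a zero-dimensional Polish space.

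\begin{itemize}
\item[(W1)] \cite[\S3.2 and \S5.2]{Med} The classes $\bG(W)$ are preserved by continuous preimages. If $W'\subseteq W$ is Polish, then $\bG(W')$ consists of the traces on $W'$ of the members of $\bG(W)$. If $W$ is uncountable, then $\bG(W)$ is closed under intersections with $G_\delta$ sets and under unions with $F_\sigma$ sets.
\item[(W2)] \cite[\S6.1]{Med} Whether a set $B\subseteq W$ belongs to $\bG(W)$ depends only on the homeomorphism type of $B$. If it does, $B$ is a \emph{$\bG$ space}, and so are its open subspaces and its closed subspaces. A $\bG$ space that is not a $\bGc$ space has \emph{exact complexity} $\bG$. In that case every member of $\bG(W)$ is Wadge reducible to $B$.
\item[(W3)] \cite[\S6.2]{Med} A zero-dimensional homogeneous space with a non-empty open $\bG$ subspace is a $\bG$ space.
\item[(W4)] \cite[\S\S6.3--6.5]{Med} The class $\bG$ is admissible iff $\ell(\bG)\geq 2$, or $\ell(\bG)=1$ and either $t(\bG)=3$ or $\bG$ lacks the separation property. In that case, a zero-dimensional space that is a countable union of closed $\bG$ subspaces is a $\bG$ space.
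\end{itemize}

The idea of the next lemma is taken from \cite[\S7]{MV}.

\begin{lemma}\label{minimal}
For every $Z\subseteq\omega^\omega$ there is a non-empty clopen set $V$ for which one of the following holds:
\begin{enumerate}
\item $Z\cap V$ is a finite Boolean combination of $F_\sigma$ sets,
\item there is a good $\bG$ such that $Z\cap V'$ has exact complexity $\bG$ for every non-empty clopen $V'\subseteq V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $V$ so that $A=Z\cap V$ is $\lw$-minimal, and let $\bG$ be the Wadge class of $A$. Assume that (1) fails. If $V'\subseteq V$ is non-empty and clopen then $A\cap V'\lw A$, so $A\cap V'$ also generates $\bG$. We must show that $\bG$ is good.

A selfdual set has strictly simpler traces on the pieces of some clopen partition of $\omega^\omega$ (see \cite[\S5]{CMM2}). Hence $\bG$ is non-selfdual. Suppose that $\ell(\bG)=0$. By \cite[\S3.8]{Med}, $A$ is a separated difference of sets $A_{\mu,n},A^\ast\in\bG\cap\bGc$ along open sets $U_{\mu,n}$, where $\mu$ ranges over a countable ordinal and $n\in\omega$. This means that $A$ agrees with $A_{\mu,n}$ on $U_{\mu,n}\setminus\bigcup_{\nu<\mu,\,m\in\omega}U_{\nu,m}$, and with $A^\ast$ outside all of the $U_{\mu,n}$. Consider the least $\mu$, if any, such that some $U_{\mu,n}$ meets $V$. In either case we get a non-empty clopen $V'\subseteq V$ with $A\cap V'\in\bGc$, which is impossible. So $\ell(\bG)\geq 1$. Finally, since (1) fails, Wadge's Lemma shows that $\bG$ contains every finite Boolean combination of $F_\sigma$ sets.
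\end{proof}

The following lemma is due to Harrington (see \cite{Steel}). We include a proof of the version that we need.

\begin{lemma}[Harrington]\label{harrington}
Let $\bG$ be good, let $W$ be a zero-dimensional Polish space, and let $B\subseteq W$ have exact complexity $\bG$. If $K$ is compact and zero-dimensional and $A\in\bG(K)$, then there is an embedding $e:K\to W$ with $e^{-1}[B]=A$.
\end{lemma}
\begin{proof}
By (W1), we may assume that $K=2^\omega$. Let $M=\{0,1,a,b\}^\omega$. If $x\in M$ has infinitely many terms in $\{0,1\}$, let $\varphi(x)\in 2^\omega$ be the sequence of these terms. Then $\varphi$ is continuous on a $G_\delta$ set. By (W1),
$$
A^\ast=\varphi^{-1}[A]\cup\{x\in M:x\text{ is eventually equal to }a\}\in\bG(M).
$$
The space $W$ is uncountable, so $M$ embeds in it. By (W1) and (W2), there is a continuous $g:M\to W$ with $g^{-1}[B]=A^\ast$.

Define words $t_s$ for $s\in 2^{<\omega}$, starting from the empty word. Given $t_s$, note that $g(t_s0aaa\ldots)\in B$ and $g(t_s1bbb\ldots)\notin B$. So, for large $m$, the cylinders of $t_{s0}=t_s0a^m$ and $t_{s1}=t_s1b^m$ have disjoint images under $g$. The map $e(x)=g(\bigcup_n t_{x\upharpoonright n})$ is continuous and injective. Since $\varphi(\bigcup_n t_{x\upharpoonright n})=x$, we have $e^{-1}[B]=A$.
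\end{proof}

\section{Planar spaces: local structure}\label{local}

\subsection{Encircled points}\label{encircled}

\begin{definition}
Given $X\subseteq\Sp$, let $\DD(X)$ be the collection of discs whose boundary is contained in $X$. We say that $X$ \emph{encircles} $p\in\Sp$ if $\DD(X)$ contains a local base at $p$. We say that $X$ is \emph{well embedded} if it encircles every point of $\Sp$.
\end{definition}

If a homogeneous space contains a triod, then each of its points is the center of one. The next lemma turns triods into circles.

\begin{lemma}\label{theta}
Let $X\subseteq\Sp$ be such that each of its points is the center of a triod in $X$. Then every non-empty open subset $V$ of $X$ has countably many arc components and contains a $\theta$-curve.
\end{lemma}
\begin{proof}
Every arc component of $V$ contains a triod, so the first claim follows from (P3). Fix an arc $A\subseteq V$. Let $T$ be the set of those $a\in A$ for which there is an arc $B_a\subseteq V$ with endpoint $a$ and $B_a\cap A=\{a\}$.

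\smallskip\noindent\textbf{Case 1.} $T$ is uncountable.

The open set $V\setminus A$ has countably many arc components. So there are points $a_0,a_1,a_2\in T$, in this order along $A$, and corresponding arcs such that the three sets $B_{a_i}\setminus\{a_i\}$ lie in a single arc component $Y$. Take an arc $R$ from $a_0$ to $a_2$ whose other points lie in $Y$. Then take an arc $R'$ from $a_1$ to $R$ that lies in $Y\cup\{a_1\}$ and meets $R$ only once. Together with the part of $A$ between $a_0$ and $a_2$, these arcs form a $\theta$-curve.

\smallskip\noindent\textbf{Case 2.} $T$ is countable.

Pick $a\in A\setminus T$ and a triod in $V$ with center $a$. Each leg meets $A\setminus\{a\}$ arbitrarily close to $a$. So two legs $L,L'$ meet the same component $A'$ of $A\setminus\{a\}$ arbitrarily close to $a$. Hence, arbitrarily close to $a$, there are subarcs of $A'$ that go from $L$ to $L'$ and meet $L\cup L'$ only in their endpoints. Let $R$ be one of them, and let $M$ be the subarc of $L\cup L'$ with the same endpoints. Let $R'$ be another one, so close to $a$ that it misses $R$ and has its endpoints in $M$. Then $M\cup R\cup R'$ is a $\theta$-curve.
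\end{proof}

Being encircled refers to the embedding, and homeomorphisms between subsets of $\Sp$ need not extend to $\Sp$. Nevertheless, a triod allows us to compute winding numbers intrinsically.

\begin{lemma}\label{winding}
Let $h:X\to Y$ be a homeomorphism between subsets of $\Sp$, and let $x$ be the center of a triod $T\subseteq X$. If $X$ encircles $x$ then $Y$ encircles $h(x)$.
\end{lemma}
\begin{proof}
Let $L_i$ be the legs of $T$, indexed modulo $3$, and let $\gamma$ be a loop that misses $x$. The sets $\gamma^{-1}[L_i]$ are compact and pairwise disjoint. So only finitely many complementary intervals of their union have endpoints that are mapped to different legs. Give such an interval weight $1$ if it leads from some $L_i$ to $L_{i+1}$, and weight $-1$ otherwise. Let $\sigma_T(\gamma)$ be the sum of the weights.

Suppose that $T$ consists of three equally spaced radii of the unit disc, numbered counterclockwise, and that $\gamma$ lies in the open unit disc. Along each of the above intervals, the argument of $\gamma$ changes by $2\pi/3$ times the weight. Between two consecutive ones, $\gamma$ starts and ends on one leg and avoids the other two, so the argument does not change. If there are no such intervals, then $\gamma$ misses a leg. In all cases, $\sigma_T(\gamma)$ is three times the winding number of $\gamma$ around $x$.

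By (P1), it follows that the center $x$ of an arbitrary triod $T$ has a local base of discs $N$ with this property: a circle $J\subseteq N\setminus\{x\}$ satisfies $\sigma_T(J)\neq 0$ iff the disc in $N$ bounded by $J$ contains $x$.

Let $N'$ be such a disc for $h[T]$. If $D\in\DD(X)$ is a sufficiently small neighborhood of $x$, then $\sigma_T(\partial D)\neq 0$ and $h[\partial D]\subseteq N'$. By definition, $\sigma_{h[T]}(h\circ\gamma)=\sigma_T(\gamma)$ for every loop $\gamma$ in $X\setminus\{x\}$. Hence $h[\partial D]$ bounds a disc in $N'$ that contains $h(x)$.
\end{proof}

\subsection{The Baire case}

\begin{theorem}\label{baire_case}
Let $X\subseteq\Sp$ be homogeneous and Baire, and assume that it contains a triod. Then $X$ encircles each of its points and is locally arcwise connected.
\end{theorem}
\begin{proof}
Let $G_n$ be the set of points of $X$ that lie in a member of $\DD(X)$ of diameter less than $2^{-n}$. This set is open in $X$. By Lemma \ref{theta}, every disc $N$ that meets $X$ contains a $\theta$-curve in $X$. One of its arcs passes through the disc in $N$ bounded by the other two. So $G_n$ is dense in $X$. Thus $X$ encircles one of its points, and by Lemma \ref{winding} it encircles all of them.

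Given an open $U\subseteq X$ and $x\in U$, let $A(x,U)$ be the arc component of $x$ in $U$. Call $x$ \emph{thick} if $A(x,U)$ is dense in a neighborhood of $x$ for every open $U\ni x$. It suffices to test this on a countable base. Each $U$ has countably many arc components $A$, and each $A\setminus\mathsf{int}(\cl(A))$ is nowhere dense. So some point is thick. By homogeneity, all points are thick.

Now let $x\in U$, and let $V\subseteq U$ be an open neighborhood of $x$ in which $A(x,U)$ is dense. Let $y\in V\setminus\{x\}$, and take an arc $B\subseteq U$ through $y$. Choose $D\in\DD(X)$ such that $y\in D$, $X\cap\cl(D)\subseteq V\setminus\{x\}$ and $B\nsubseteq D$. Then $B$ meets $\partial D$. So does $A(x,U)$, because it has points both inside and outside $D$. Hence $y\in A(x,U)$. This shows that $A(x,U)$ is a neighborhood of $x$.
\end{proof}

\begin{proposition}\label{atriodic}
Let $X$ be an arcwise connected homogeneous space that contains no triod. If $X$ is Baire or locally arcwise connected, then it is a point, a line or a circle.
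\end{proposition}
\begin{proof}
Assume that $X$ is neither a point nor a circle. By homogeneity, it suffices to find an arc with non-empty interior in $X$, since then $X$ is a connected $1$-manifold. If $X$ is locally arcwise connected, any arc $A$ will do. Indeed, a short arc from a point outside $A$ to a non-endpoint of $A$ would create a triod.

Suppose that $X$ is Baire. It contains no circle, since an arc reaching a circle from outside creates a triod. A non-degenerate locally connected continuum with no triods and no circles is an arc. So any finitely many arcs of $X$ lie in a common arc. It follows that the arcs with a fixed endpoint form at most two chains under inclusion.

A chain of closed sets has a countable cofinal subfamily. To see this, for each basic open set that meets some member, pick one such member. A member that contains all the chosen ones is the largest. Therefore $X$ is a countable union of arcs, and one of them has non-empty interior.
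\end{proof}

\subsection{The locally arcwise connected case}

Here we cannot use category in $X$, so we use it along an arc instead.

\begin{theorem}\label{lac_case}
Let $X\subseteq\Sp$ be homogeneous and locally arcwise connected, and assume that it contains a triod. Then $X$ encircles each of its points.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{winding}, $X$ encircles none of its points. A point that separates a connected open subset of $X$ also separates each of its smaller connected open neighborhoods. Applying (P6) to the members of a countable base, we see that only countably many points do this. By homogeneity, none does. So $U\setminus\{x\}$ is arcwise connected whenever $U\subseteq X$ is connected and open and $x\in U$.

Let $A\subseteq X$ be an arc, and let $x\in A$ be a non-endpoint. By (P1), $x$ has a local base of discs $N$ such that $(N,N\cap A)$ is homeomorphic to a plane with a straight line. Call these discs \emph{charts}, and call the two components of $N\setminus A$ \emph{sides}. A \emph{bridge} is an arc in $X\cap N$ that meets $A$ exactly in its two endpoints. It lies on one side, and its \emph{span} is the open interval of $A$ between its endpoints. We will use three observations about a point $a\in A\cap N$.
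\begin{itemize}
\item[(a)] Arbitrarily small bridges span $a$. Indeed, in a small connected open neighborhood of $a$, join the two parts of $A$ by an arc that avoids $a$, then pass to a subarc.
\item[(b)] If $X$ accumulates at $a$ from one side, then there are bridges on that side in every neighborhood of $a$. Indeed, let $U\subseteq X$ be a small connected open neighborhood of $a$, and let $y\in U$ be on that side. Follow an arc in $U$ from $y$ until it first meets $A$, say at $a'$. Do the same with an arc in $U\setminus\{a'\}$. The union of these two arcs contains a bridge.
\item[(c)] If bridges on opposite sides span $a$, then some member of $\DD(X)$ inside $N$ contains $a$. Indeed, join their left endpoints along $A$, and likewise their right endpoints.
\end{itemize}
Call $x$ \emph{one-sided} if, for some arc $A$ as above, some chart at $x$ has a side that misses $X$.

\smallskip\noindent\textbf{Claim 1.} Some point is one-sided.

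\noindent\textit{Proof.} Let $H_n$ be the closed set of points that lie in no member of $\DD(X)$ of diameter less than $2^{-n}$. Any arc $A\subseteq X$ is covered by these sets. By the Baire category theorem in $A$, there are $n$ and a chart $N$ of diameter less than $2^{-n}$ with $A\cap N\subseteq H_n$. Take a bridge in $N$, and let $x$ be in its span. By (c), no bridge on the opposite side spans a point of this span. By (b), $X$ does not accumulate at $x$ from that side. $\blacksquare$

\smallskip\noindent\textbf{Claim 2.} Every point is one-sided.

\noindent\textit{Proof.} Let $A$ and $N$ witness that $x$ is one-sided, and let $h$ be a homeomorphism of $X$. Fix a chart $N'$ for $h[A]$ at $h(x)$, and shrink $N$ so that $h[X\cap N]\subseteq N'$. All bridges in $N$ lie on the same side. So two bridges whose endpoints alternate along $A$ meet outside $A$.

Let $\beta,\beta'$ be bridges in $N$, with endpoints $a,a'$ respectively. By (a), the closed interval between $a$ and $a'$ has a minimal finite cover by spans of very small bridges. Consecutive bridges in this cover have alternating endpoints. Those that span $a$ and $a'$ alternate with $\beta$ and $\beta'$ respectively. Hence $\beta\setminus A$ and $\beta'\setminus A$ lie in a connected subset of $(X\cap N)\setminus A$.

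It follows that $h$ maps all bridges in $N$ to the same side of $N'$. Every bridge for $h[A]$ that is close enough to $h(x)$ is such an image. By (b), $X$ does not accumulate at $h(x)$ from the other side. Thus $h(x)$ is one-sided. $\blacksquare$

\smallskip\noindent\textbf{Claim 3.} Each $x\in X$ is in the boundary of exactly one component of $\Sp\setminus\cl(X)$.

\noindent\textit{Proof.} The empty side of a chart at $x$ lies in such a component $W$, and $x\in\partial W$. By (a), there are arbitrarily small discs $D\in\DD(X)$ bounded by a bridge spanning $x$ and its span. For each of them, the union of $D$, the span and the empty side is a neighborhood of $x$. Any other component with $x$ in its boundary would meet every such $D$. It would then be contained in all of them, which is impossible. $\blacksquare$

\smallskip
So the sets $X\cap\partial W$, where $W$ ranges over the components of $\Sp\setminus\cl(X)$, form a countable closed partition of $X$. By Sierpi\'nski's theorem, every continuum in $X$ lies in a single piece. In particular, by Lemma \ref{theta}, some $\partial W$ contains a $\theta$-curve in $X$. But $W$ lies in one complementary disc of this curve, whose closure does not contain the whole curve. This is a contradiction.
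\end{proof}

\section{Planar spaces: the canonical embedding}\label{canonical}

\subsection{Existence}

\begin{lemma}\label{separate}
Assume that $X\subseteq\Sp$ encircles each of its points. If $K\subseteq X$ is a continuum and $p\in\Sp\setminus K$, then there is $D\in\DD(X)$ with $p\in D$ and $\cl(D)\cap K=\varnothing$.
\end{lemma}
\begin{proof}
Cover $K$ by finitely many members of $\DD(X)$ that meet $K$ and whose closures miss $p$. Their union $O$ is open and connected, and $B=\cl(O)$ is a locally connected continuum. For each $b\in B$, the set $O\setminus\{b\}$ is connected and dense in $B$. So $B$ has no cut points. By (P4), the component $D$ of $p$ in $\Sp\setminus B$ is a disc. Finally, $\partial D\subseteq B\setminus O\subseteq X$ and $\cl(D)\cap O=\varnothing$.
\end{proof}

\begin{theorem}\label{reembed}
If a non-empty arcwise connected $X\subseteq\Sp$ encircles each of its points, then it is homeomorphic to a well embedded set.
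\end{theorem}
\begin{proof}
Let $p\in\Sp\setminus X$, and set $\DD_p=\{D\in\DD(X):p\in D\}$. This collection is non-empty by Lemma \ref{separate}. Given $D_0,D_1\in\DD_p$, apply that lemma to a continuum in $X$ that contains $\partial D_0\cup\partial D_1$. We obtain $D\in\DD_p$ with $\cl(D)\subseteq D_0\cap D_1$. So $Q(p)=\bigcap\DD_p$ is a directed intersection of closed $2$-cells. It is therefore a non-separating continuum, and $\DD_p$ is a base for its neighborhoods.

Applying Lemma \ref{separate} to singletons shows that $Q(p)\cap X=\varnothing$. A connected subset of $\Sp\setminus X$ that contains $p$ lies in every member of $\DD_p$. Hence $Q(p)$ is the component of $p$ in $\Sp\setminus X$.

Decompose $\Sp$ into the components of $\Sp\setminus X$ and the points of $X$. Every element has a base of neighborhoods in $\DD(X)$, and these are unions of elements. So the decomposition is upper semicontinuous, and by (P5) the quotient is a sphere. The quotient map $\pi$ is closed and has trivial fibers over $\pi[X]$, so it embeds $X$.

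Let $D\in\DD(X)$. The connected open sets $\pi[D]$ and $\pi[\Sp\setminus\cl(D)]$ partition the complement of the circle $\pi[\partial D]$. Hence $\pi[D]\in\DD(\pi[X])$. These discs form a base for the quotient.
\end{proof}

\subsection{Uniqueness}\label{remainder}

A well embedded set $X$ is dense in $\Sp$, and its \emph{remainder} $\Sp\setminus X$ is empty or zero-dimensional.

\begin{lemma}\label{connected}
Let $X$ be well embedded. Then $X\cap U$ is arcwise connected for every connected open $U\subseteq\Sp$. Furthermore, $\Lambda X$ is dense in $\Lambda\Sp$.
\end{lemma}
\begin{proof}
First we show that any two non-degenerate continua $A,A'\subseteq X\cap U$ are joined by a path in $X\cap U$. Take a continuum $K\subseteq U$ that contains both. Take a minimal finite cover of $K$ by members of $\DD(X)$ with closures in $U$. Make them smaller in diameter than $A$ and $A'$, and so small that no two of them cover $\Sp$. If two of these discs meet then so do their boundaries, since neither disc contains the other. Hence the union of the boundaries is arcwise connected. It meets both $A$ and $A'$.

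Now let $x\in X\cap U$. Choose a local base $\{D_n:n\in\omega\}\subseteq\DD(X)$ at $x$ with $D_0\subseteq U$ and $\cl(D_{n+1})\subseteq D_n$. Join $\partial D_{n+1}$ to $\partial D_{n+2}$ within $X\cap D_n$. Concatenating, we get a path in $X\cap U$ from $\partial D_1$ to $x$. Together with the first paragraph, this proves the first statement.

For the second, divide a loop into short pieces. Move the division points slightly into $X$, and reconnect them within $X$ inside small discs.
\end{proof}

\begin{theorem}\label{extension}
Every homeomorphism $h:X\to Y$ between well embedded sets extends to a homeomorphism of $\Sp$.
\end{theorem}
\begin{proof}
Let $p\in\Sp$, and let $(D_n)$ be a decreasing local base of discs at $p$. By Lemma \ref{connected}, $K=\bigcap_n\cl(h[X\cap D_n])$ is a continuum. If $h(x)\in K$, then there are $x_n\in X\cap D_n$ with $h(x_n)\to h(x)$, so that $x=p$. Thus $K$ meets $Y$ in at most one point. A non-degenerate continuum meets a well embedded set in infinitely many points, so $K$ is a singleton.

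Hence $h$ has a limit at every point of $\Sp$, and it extends continuously. The same holds for $h^{-1}$. By density, the two extensions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_structure}]
If $X$ contains no triod, apply Proposition \ref{atriodic}. Otherwise, combine Theorems \ref{baire_case}, \ref{lac_case}, \ref{reembed} and \ref{extension}.
\end{proof}

\subsection{The loop space}\label{loop}

Call $Z\subseteq\Sp$ \emph{thin} if it is covered by countably many compact zero-dimensional sets.

\begin{proposition}\label{thin}
A well embedded set $X$ has a thin remainder iff $\Lambda X$ is comeager in $\Lambda\Sp$. In this case $\Lambda X$ is Baire.
\end{proposition}
\begin{proof}
If $K$ is compact and zero-dimensional, then $\Sp\setminus K$ is well embedded by (P2). So $\Lambda(\Sp\setminus K)$ is open and dense by Lemma \ref{connected}. This gives the forward implication. The last statement holds because $\Lambda\Sp$ is Polish.

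Conversely, let $O_n\subseteq\Lambda\Sp$ be dense open sets with $\bigcap_nO_n\subseteq\Lambda X$. For an open $W\subseteq\Lambda\Sp$, let $W^\ast$ be the union of the ranges of its members. Composing loops with small rotations shows that $W^\ast$ is open. For $W$ in a countable base and $n\in\omega$, set
$$
K_{W,n}=W^\ast\setminus(W\cap O_n)^\ast.
$$
These sets are locally closed, hence $\sigma$-compact.

Let $z\notin X$. The loops through $z$ form a non-empty closed set that misses $\bigcap_nO_n$. By the Baire category theorem, there are $W$ and $n$ such that some loop in $W$ passes through $z$, but no loop in $W\cap O_n$ does. So the sets $K_{W,n}$ cover the remainder. It now suffices to show that $K_{W,n}$ contains no non-degenerate continuum.

Suppose that $K\subseteq K_{W,n}$ is a continuum with distinct points $z,z'$. Take $\gamma\in W$ through $z$, and perturb it so that it misses $z$ and $z'$. By inserting a tiny circle around $z$ if necessary, we obtain a loop in $W$ that is essential in $\Sp\setminus\{z,z'\}$. All nearby loops share these properties, so one of them, say $\delta$, lies in $W\cap O_n$. Then $\delta$ misses $K$, hence it misses an arc from $z$ to $z'$. The complement of this arc is simply connected, so $\delta$ is inessential in $\Sp\setminus\{z,z'\}$. This is a contradiction.
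\end{proof}

\section{Patterns}\label{patterns}

\subsection{Uniqueness}\label{pattern_uniqueness}

A \emph{pattern} is a non-empty compact zero-dimensional space whose points are colored $0$ or $1$. We speak of its $0$-points and $1$-points. We write $P\preccurlyeq Q$ if there is a color-preserving embedding of $P$ into $Q$, and we call its range a \emph{copy} of $P$. A set $Z\subseteq\Sp$ colors $\Sp$ by its characteristic function. This turns every non-empty compact zero-dimensional subset of $\Sp$ into a pattern.

\begin{definition}
A set $Z\subseteq\Sp$ is \emph{modeled on} the pattern $P$ if every non-empty open subset of $\Sp$ contains a copy of $P$, and $Z$ is covered by countably many patterns $K\subseteq\Sp$ with $K\preccurlyeq P$.
\end{definition}

\begin{theorem}\label{uniqueness}
Let $P$ be a pattern, and let $Z,Z'\subseteq\Sp$. Assume that, for both colorings, every non-empty open set contains a copy of $P$. Let $f:L\to L'$ be a homeomorphism between compact zero-dimensional or empty subsets of $\Sp$, with $f[L\cap Z]=L'\cap Z'$. Assume that each of $Z\setminus L$ and $Z'\setminus L'$ is covered by countably many patterns $\preccurlyeq P$ for the respective coloring. Then $f$ extends to a homeomorphism $h$ of $\Sp$ with $h[Z]=Z'$.
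\end{theorem}
\begin{proof}
We construct homeomorphisms $h_n$ of $\Sp$ and increasing compact sets $L_n$, each zero-dimensional or empty, such that:
\begin{itemize}
\item $h_n[L_n\cap Z]=h_n[L_n]\cap Z'$,
\item $h_{n+1}$ agrees with $h_n$ on $L_n$,
\item $h_{n+1}$ and $h_{n+1}^{-1}$ are within $2^{-n}$ of $h_n$ and $h_n^{-1}$ respectively.
\end{itemize}
Let $L_0=L$, and extend $f$ to $h_0$ by (P2).

Given $h_n$, $L_n$ and a member $K$ of the first cover, we show how to arrange $L_{n+1}=L_n\cup K$. The set $M=h_n[K\setminus L_n]$ is a countable disjoint union of sets that are clopen in $h_n[K\cup L_n]$. These sets have pairwise disjoint open neighborhoods that miss $h_n[L_n]$. Apply (P2) in each of them. Given $\delta>0$, we can thus cover $M$ by discs $D_j$ with pairwise disjoint closures that miss $h_n[L_n]$. We can make their diameters less than $\delta$ and, if there are infinitely many discs, tending to $0$. We can also make each $M\cap D_j$ compact and non-empty.

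The pattern $h_n^{-1}[M\cap D_j]$ is $\preccurlyeq P$. So it has a color-preserving embedding $e_j$ into $D_j$, where $D_j$ is colored by $Z'$. By (P2), $e_j\circ h_n^{-1}$ extends to a homeomorphism that is the identity outside $D_j$. Since the diameters tend to $0$, these maps combine into a homeomorphism $g$ of $\Sp$. For $\delta$ small enough, $h_{n+1}=g\circ h_n$ is as required.

Symmetrically, we can arrange that $h_{n+1}[L_{n+1}]$ contains a given member of the second cover. Alternate the two steps so as to exhaust both covers. The limit $h$ is a homeomorphism that agrees with $h_n$ on $L_n$. Since $Z\subseteq\bigcup_nL_n$ and $Z'\subseteq\bigcup_nh[L_n]$, we have $h[Z]=Z'$.
\end{proof}

\subsection{Existence}\label{pattern_existence}

\begin{corollary}\label{existence}
Let $P$ be a pattern with a $1$-point. Then there is a set $Z$ modeled on $P$, and it is unique up to a homeomorphism of $\Sp$. The space $Z$ is zero-dimensional, meager and homogeneous. The space $X(P)=\Sp\setminus Z$ is well embedded and homogeneous, it is not a manifold, and its loop space is Baire.
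\end{corollary}
\begin{proof}
Choose pairwise disjoint copies of $P$ in $(\RRR\setminus\QQQ)^2$, one inside each member of a countable base for $\Sp$. Let $Z$ be the set of their $1$-points. Then $Z$ is modeled on $P$. Rational rectangles and their exteriors show that $X(P)$ is well embedded.

Theorem \ref{uniqueness} gives uniqueness when $L$ is empty, and both homogeneity claims when $L$ is a singleton. Since $Z$ is dense and thin, it is a meager space. Since $X(P)$ is dense with a dense complement, it is not locally compact. Its loop space is Baire by Proposition \ref{thin}.
\end{proof}

Assuming $\AD$, for a good class $\bG$ let $P_{\bG}$ be a pattern on $2^\omega$ whose set of $1$-points has exact complexity $\bG$. By Lemma \ref{harrington}, every pattern $K$ whose set of $1$-points is in $\bG(K)$ satisfies $K\preccurlyeq P_{\bG}$. In particular, $X_{\bG}=X(P_{\bG})$ does not depend on the choice of $P_{\bG}$.

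\begin{proposition}\label{exceptional}
The space $E$ is well embedded, homogeneous and Polish.
\end{proposition}
\begin{proof}
The remainder of $E$ is $\sigma$-compact, so $E$ is Polish. It contains the boundary of every rectangle whose vertical sides have abscissae outside $\QQQ\cup C$ and whose horizontal sides have irrational ordinates. So it is well embedded. Given $x,y\in E$, apply Theorem \ref{uniqueness} with $P$ a single $1$-point, $L=(C\times\{0\})\cup\{x\}$ and $L'=(C\times\{0\})\cup\{y\}$.
\end{proof}

\subsection{Patterns of low complexity}\label{low}

Let $\overline{P}$ denote $P$ with its colors swapped. Let $R_0$ be a single point of color $1$, and let $R_1$ be a Cantor set of color $1$. To obtain $R_{k+2}$, choose pairwise disjoint nowhere dense copies of $\overline{R}_k$ in $2^\omega$, one in each basic clopen set. Then give color $1$ to all remaining points. Set $X_k=X(R_k)$.

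The $1$-points are comeager in every $R_k$, and $R_k$ has $0$-points when $k\geq 2$. By induction, the set of $1$-points of $R_k$ is a finite Boolean combination of $F_\sigma$ sets.

\begin{lemma}\label{embed}
Let $P,Q,R$ be patterns, and let $i\in\{0,1\}$. Assume that:
\begin{itemize}
\item the $i$-points are comeager in $Q$,
\item every non-empty open subset of $Q$ contains a nowhere dense copy of $P$,
\item the $(1-i)$-points of $R$ are covered by countably many closed sets $\preccurlyeq P$.
\end{itemize}
Then $R\preccurlyeq Q$.
\end{lemma}
\begin{proof}
Let $K_n$ for $n\in\omega$ be the closed sets, allowing empty ones. Let $O_n$ be dense open subsets of $Q$ whose intersection consists of $i$-points. Note that $Q$ has no isolated points. We build an embedding $e$ together with a tree of pairs $(W,V)$ of non-empty clopen subsets of $R$ and $Q$. The root is $(R,Q)$.

Let $(W,V)$ be on level $n$, and set $N=K_n\cap W$. Define $e$ on $N$ to be a color-preserving embedding onto a nowhere dense subset of $V$. Partition $W\setminus N$ into clopen sets $W_j$ of diameter at most $2^{-n}$, with diameters tending to $0$ if there are infinitely many. Choose pairwise disjoint non-empty clopen sets $V_j\subseteq(V\cap O_n)\setminus e[N]$ of diameter at most $2^{-n}$. If $N\neq\varnothing$, choose $V_j$ inside the ball of radius $2^{-j}$ around $e(x_j)$, where $x_j$ is a point of $N$ nearest to $W_j$. The pairs $(W_j,V_j)$ are the successors of $(W,V)$.

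A point $x$ that belongs to none of the sets $N$ determines a branch of the tree. Let $e(x)$ be the unique point in the intersection of the corresponding sets $V$. Both $x$ and $e(x)$ have color $i$. We have $e[W]\subseteq V$ for every pair in the tree. It follows that $e$ is injective, and continuous at the points that determine branches.

Finally, let $x\in N$, and suppose that $y_m\to x$ with $y_m\in W_{j_m}$. Then $j_m\to\infty$ and $x_{j_m}\to x$, so $e(y_m)\to e(x)$. Thus $e$ is continuous.
\end{proof}

The lemma shows that every non-empty open subset of $R_k$ contains a copy of $R_k$. It also gives $R_k\preccurlyeq R_{k+1}$ by induction, the cases $k=0$ and $k=1$ being clear.

A pattern is \emph{Borel} if its set of $1$-points is Borel. We will need Solecki's theorem \cite{Sol} in the following form. Suppose that an analytic set cannot be covered by countably many members of a given family of closed sets. Then it contains a non-empty $G_\delta$ set, no non-empty relatively open subset of which can be so covered.

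\begin{theorem}\label{dichotomy}
For every $k\in\omega$ and every Borel pattern $R$, exactly one of the following holds:
\begin{enumerate}
\item $R_{k+1}\preccurlyeq R$,
\item the $1$-points of $R$ are covered by countably many closed sets $\preccurlyeq R_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call this statement $(\mathrm{A}_k)$. Let $(\mathrm{B}_k)$ be the statement that every Borel pattern $R$ satisfies exactly one of $R_k\preccurlyeq R$ and $R\preccurlyeq\overline{R}_{k+1}$. The statement $(\mathrm{A}_0)$ is the perfect set property, and $(\mathrm{B}_0)$ is trivial. By Lemma \ref{embed}, condition (2) is equivalent to $R\preccurlyeq\overline{R}_{k+2}$. So $(\mathrm{A}_k)$ implies $(\mathrm{B}_{k+1})$. It remains to derive $(\mathrm{A}_{k+1})$ from $(\mathrm{B}_k)$.

By $(\mathrm{B}_k)$ with the colors swapped, a Borel pattern is $\preccurlyeq R_{k+1}$ iff it contains no copy of $\overline{R}_k$. So condition (2) for $k+1$ says that the $1$-points of $R$ are covered by countably many closed sets that contain no copy of $\overline{R}_k$. By the Baire category theorem, this fails if $R_{k+2}\preccurlyeq R$.

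Conversely, suppose that it fails. Let $G$ be the $G_\delta$ set of $1$-points given by Solecki's theorem, and set $Q=\cl(G)$. The $1$-points are comeager in $Q$, and every non-empty clopen subset of $Q$ contains a copy of $\overline{R}_k$. Such a copy is nowhere dense in $Q$, because its $0$-points are comeager in it. Hence $R_{k+2}\preccurlyeq Q$ by Lemma \ref{embed}.
\end{proof}

\begin{lemma}\label{lower}
The set of $1$-points of $R_{2m+2}$ is not a Boolean combination of $m$ sets of type $F_\sigma$.
\end{lemma}
\begin{proof}
The case $m=0$ holds because $R_2$ uses both colors. Assume the result for $m$, and set $k=2m+2$. Suppose that the coloring of $R_{k+2}$ is determined by $F_\sigma$ sets $F_0,\ldots,F_m$. It suffices to find a copy of $\overline{R}_k$ inside some $F_j$, since the other $m$ sets then determine the coloring of that copy.

Such a copy exists if some $F_j$ has non-empty interior. Otherwise every $F_j$ is meager, so the common color of the points outside $\bigcup_jF_j$ is $1$. Then the sets $F_j$ cover the $0$-points of any given copy of $\overline{R}_k$, and these are comeager in the copy. So some $F_j$ contains a non-empty open subset of that copy, hence another copy.
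\end{proof}

\section{The classification}\label{classification}

\subsection{The Polish case}

If $X$ is well embedded and homogeneous, then the group $\mathcal{H}$ of homeomorphisms of $\Sp$ that preserve $X$ acts transitively on $X$, by Theorem \ref{extension}. Since $X$ is dense, the images under $\mathcal{H}$ of any non-empty open subset of $\Sp$ cover $X$.

\begin{lemma}\label{countable}
Let $X$ be well embedded and homogeneous, with remainder $Z$. If $Z\cap U$ is countable for some non-empty open $U\subseteq\Sp$, then $X$ is open, $X\approx X_0$ or $X\approx E$.
\end{lemma}
\begin{proof}
If $Z$ is not dense then $X$ is open, by the remark above. So assume that $Z$ is dense. Let $F$ be the set of points that have no neighborhood in which $Z$ is countable. Then $F$ is compact and misses $X$, so it is empty or zero-dimensional. The set $Z\setminus F$ is countable, so $F$ has no isolated points.

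If $F$ is empty, then $Z$ is modeled on $R_0$. Otherwise $F$ is a Cantor set. Then Theorem \ref{uniqueness} with $P=R_0$, $L=F$ and $L'=C\times\{0\}$ gives $X\approx E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_polish}]
The complements in $\Sp$ of $\RRR^2\setminus\QQQ^2$ and $\RRR^2\setminus((\QQQ+C)\times\QQQ)$ are modeled on $R_0$ and $R_1$ respectively. So these spaces are $X_0$ and $X_1$. By Corollary \ref{existence}, Proposition \ref{exceptional} and Lemma \ref{connected}, the spaces $X_0$, $E$ and $X_1$ are homogeneous and arcwise connected, and they are clearly Polish. Their remainders are dense and contain Cantor sets nowhere, somewhere but not everywhere, and everywhere, respectively. By Theorem \ref{extension}, they are pairwise non-homeomorphic.

Conversely, let $X$ be an arcwise connected homogeneous Polish planar space that is not a point, a line or a circle. By the proof of Theorem \ref{main_structure}, we may assume that $X$ is well embedded. Its remainder $Z$ is $\sigma$-compact, and empty or zero-dimensional. If $Z$ is uncountable in every non-empty open set, then it is modeled on $R_1$. Otherwise Lemma \ref{countable} applies.
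\end{proof}

\subsection{The classification under determinacy}

\begin{proof}[Proof of Theorem \ref{main_classification}]
The listed spaces have the required properties by \S\ref{pattern_existence} and Lemma \ref{connected}.

\smallskip\noindent\textbf{Claim 1.} The listed spaces are pairwise non-homeomorphic, and their remainders are as described.

\noindent\textit{Proof.} By Theorem \ref{extension}, it suffices to distinguish the colorings of $\Sp$ by their remainders. For $X_k$ there is a copy of $R_k$, but by Theorem \ref{dichotomy} there is no copy of $R_{k+1}$. The remainder constructed in Corollary \ref{existence} is a finite Boolean combination of $F_\sigma$ sets, as is the set of $1$-points of $R_k$. For $X_{\bG}$ there are copies of every $R_k$. Among the listed spaces, only $E$ has copies of $R_1$ in some non-empty open sets but not in others.

Finally, let $\bG$ be admissible. The remainder of $X_{\bG}$ is a countable union of closed $\bG$ subspaces, so it is a $\bG$ space by (W4). It has a closed subspace of exact complexity $\bG$, so it has exact complexity $\bG$ itself. $\blacksquare$

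\smallskip
Now let $X$ be as in the statement, and not a manifold. By the proof of Theorem \ref{main_structure}, we may assume that $X$ is well embedded. Its remainder $Z$ is dense. The set $\Lambda X$ has the Baire property in $\Lambda\Sp$. This follows from our determinacy assumptions, or from the fact that $\Lambda X$ is coanalytic when $X$ is Borel. Since $\Lambda X$ is a dense Baire subspace, it is comeager. So $Z$ is thin by Proposition \ref{thin}.

Remove from $\Sp$ the boundaries of a countable base contained in $\DD(X)$. What is left is a dense zero-dimensional $G_\delta$ set $G\supseteq Z$ with a dense complement. So $G\approx\omega^\omega$. Apply Lemma \ref{minimal} to $Z\subseteq G$, and write the resulting clopen set as $G\cap U$, where $U\subseteq\Sp$ is open. The set
$$
F=\Sp\setminus\bigcup_{h\in\mathcal{H}}h[U]
$$
is a compact subset of $Z$, and countably many of the sets $h[U]$ cover $\Sp\setminus F$.

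\smallskip\noindent\textbf{Claim 2.} If alternative (2) of Lemma \ref{minimal} holds for $\bG$, then $\bG$ is admissible and $X\approx X_{\bG}$.

\noindent\textit{Proof.} By Lemma \ref{harrington}, every non-empty open subset of $U$ contains a copy of $P_{\bG}$. Using $\mathcal{H}$, we see that every non-empty open subset of $\Sp$ does.

Since $Z$ is thin, $Z\setminus F$ is covered by countably many patterns $K$, each contained in some $h[U]$. Then $K\cap Z$ is a closed subspace of the $\bG$ space $Z\cap h[U]$, so $K\preccurlyeq P_{\bG}$. Also $F\preccurlyeq P_{\bG}$ if $F$ is non-empty, since all of its points have color $1$. Hence $Z$ is modeled on $P_{\bG}$, and $X\approx X_{\bG}$.

By Corollary \ref{existence}, $Z$ is meager and homogeneous. Its open subspace $Z\cap U$ has exact complexity $\bG$. By (W2) and (W3), so does $Z$. Thus $\bG$ is admissible. $\blacksquare$

\smallskip\noindent\textbf{Claim 3.} If alternative (1) of Lemma \ref{minimal} holds, then $X\approx E$ or $X\approx X_k$ for some $k$.

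\noindent\textit{Proof.} The set $Z\cap U$ is a finite Boolean combination of $F_\sigma$ subsets of $\Sp$. It follows that $Z$ is Borel. By Lemma \ref{countable} and the perfect set property, we may assume that every non-empty open set contains a copy of $R_1$.

Suppose that there is a copy of $R_j$, where $j\geq 2$. It contains a point $x\in X$, and every neighborhood of $x$ contains another copy. Using $\mathcal{H}$, we find copies of $R_j$ in every non-empty open set, and in particular in $U$. By Lemma \ref{lower}, this is impossible for large $j$.

So there is a largest $k\geq 1$ such that $R_k$ has a copy, and every non-empty open set contains one. Cover $Z$ by countably many patterns. None of them contains a copy of $R_{k+1}$. By Theorem \ref{dichotomy}, $Z$ is modeled on $R_k$, so $X\approx X_k$. $\blacksquare$

\smallskip
Apart from the Baire property of $\Lambda X$, determinacy was used only through \S\ref{wadge}, and only for sets of the complexity of $Z$. This gives the Borel and projective versions.
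\end{proof}

\subsection{The negative results}

A subset of $2^\omega$ that is closed under finite modifications is homogeneous, by a lemma of van Mill (see \cite[\S2.4]{Med}). The following is a planar analogue of this fact.

\begin{lemma}\label{group}
There are a countable group $H$ of homeomorphisms of $\Sp$ and an $H$-invariant well embedded set $N$ with the following properties. The set $N$ is a countable union of circles, and every non-empty $H$-invariant subset of $\Sp$ is dense and homogeneous.
\end{lemma}
\begin{proof}
By (P1) and a closing-off argument, there are a countable group $H$ and a countable $H$-invariant base $\BB$ of discs such that:
\begin{itemize}
\item any two points lie in a common member of $\BB$,
\item whenever $B,B_0,B_1\in\BB$ and $\cl(B_0)\cup\cl(B_1)\subseteq B$, some element of $H$ is the identity outside $B$ and maps $B_0$ onto $B_1$.
\end{itemize}
Every $H$-orbit is then dense. Set $N=\bigcup_{B\in\BB}\partial B$.

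Let $x,y\in\Sp$. Choose local bases $(U_n)$ at $x$ and $(V_n)$ at $y$ from $\BB$, with $U_0=V_0$, $\cl(U_{n+1})\subseteq U_n$ and $\cl(V_{n+1})\subseteq V_n$. Starting from the identity, choose $g_n\in H$ such that $g_n[U_n]=V_n$ and $g_{n+1}$ agrees with $g_n$ outside $U_n$. The limit $g$ is a homeomorphism with $g(x)=y$, and it keeps every other point in its $H$-orbit. So $g$ preserves every $H$-invariant set that contains $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_negative}]
Anderson and Choquet \cite{AC} constructed a non-degenerate plane continuum in which no two distinct non-degenerate subcontinua are homeomorphic. In particular, it contains no arcs. Fix pairwise disjoint non-degenerate subcontinua $K_n$ of it, for $n\in\omega$. For non-empty $I\subseteq\omega$, set
$$
M_I=\bigcup_{h\in H}\bigcup_{n\in I}h[K_n],\qquad Y_I=N\cup M_I,\qquad Y'_I=N\cup(\Sp\setminus M_I).
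$$
The sets $Y_I$ and $Y'_I$ are $H$-invariant and contain $N$. So they are homogeneous and well embedded, hence connected and locally arcwise connected. The set $Y_I$ is $\sigma$-compact and meager. The set $Y'_I$ is comeager, and it is the union of a $\sigma$-compact set and a Polish set.

Let $g$ be a homeomorphism of $\Sp$. Every non-empty open subset of $g[K_n]$ contains a non-degenerate continuum. Such a continuum lies neither in a circle nor in any $h[K_m]$ with $m\neq n$. So $N$ is meager on $g[K_n]$, and so is $M_I$ if $n\notin I$. Therefore the following are equivalent:
\begin{itemize}
\item $n\in I$,
\item $Y_I$ is comeager on $g[K_n]$ for some homeomorphism $g$ of $\Sp$,
\item $Y'_I$ is meager on $g[K_n]$ for some homeomorphism $g$ of $\Sp$.
\end{itemize}
By Theorem \ref{extension}, the homeomorphism type of either space determines $I$. Finally, both sets have a non-empty $H$-invariant complement, which is therefore dense. So neither is a manifold.
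\end{proof}

\section*{List of symbols and terminology}

\begin{itemize}
\item[\S1:] $\Sp$, homogeneous, planar, $E$, loop space $\Lambda X$, admissible.
\item[\S\ref{terminology}:] circle, disc, triod, $\theta$-curve, locally arcwise connected.
\item[\S\ref{wadge}:] good, $\bG$ space, exact complexity.
\item[\S\ref{encircled}:] $\DD(X)$, encircles, well embedded.
\item[\S\ref{remainder}:] remainder.
\item[\S\ref{loop}:] thin.
\item[\S\ref{pattern_uniqueness}:] pattern, $\preccurlyeq$, copy, modeled on.
\item[\S\ref{pattern_existence}:] $X(P)$, $P_{\bG}$, $X_{\bG}$.
\item[\S\ref{low}:] $\overline{P}$, $R_k$, $X_k$.
\end{itemize}

\end{document}
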